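\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cor}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\DD}{\mathcal D}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[$R$-equivalence on spinor groups]{$R$-equivalence on spinor groups of algebras with involution}
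\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an infinite field of characteristic not $2$, and let $(A,\sigma)$ be a central simple
$k$-algebra of even degree with an orthogonal involution. We express the group of $R$-equivalence
classes of $\Spin(A,\sigma)$ through $K_1$-zero-cycles on the involution variety of $(A,\sigma)$
and on the second generalized Severi--Brauer variety of $A$. Chernousov and Merkurjev computed this
group when the index of $A$ is at most $2$. Our formula holds in every index, and it completes the
computation of $R$-equivalence on simply connected groups of classical type over $k$.
As an application, we show that retract rationality of $\Spin(A,\sigma)$ descends along field
extensions of odd degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an infinite field, and let $H$ be a connected linear algebraic group over $k$. A point
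$h\in H(k)$ is called $R$-trivial if there is a rational map $\gamma\colon\PP^1_k\dashrightarrow H$,
defined at $0$ and $\infty$, such that $\gamma(0)=h$ and $\gamma(\infty)=1$. These points form a
normal subgroup $RH(k)$, and
$$
H(k)/R=H(k)/RH(k)
$$
is the group of $R$-equivalence classes of Yu.~Manin~\cite{Man}. It is an obstruction to the
rationality of $H$. If $H$ is simply connected, absolutely almost simple and isotropic, it is the
Whitehead group of the Kneser--Tits problem~\cite[Th\'eor\`eme 7.2]{Gi09}.

The group $H(k)/R$ was computed for tori by J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc~\cite{CTS},
and for adjoint classical groups by A.~Merkurjev~\cite{Me}. As usual, trialitarian groups are not
counted as classical. For simply connected classical groups the following is known.
V.~Voskresenski\u\i{} proved that $\SL_1(A)(k)/R$ is the reduced Whitehead group $\SK_1(A)$, see~\cite{Vo}.
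Symplectic groups are rational. Special unitary groups and spinor groups of quadratic forms were
treated by V.~Chernousov and A.~Merkurjev in~\cite{CM98} and~\cite{CM01}. This leaves the groups
$\Spin(A,\sigma)$ of type $D_n$, where $A$ is a central simple algebra of degree $2n$ and
$\sigma$ is an orthogonal involution. If $\sigma$ is isotropic, one can use the results on
Whitehead groups in~\cite{MY}. For anisotropic $\sigma$ the only general formula known to us is
Theorem~\ref{thm:CM} below, which requires $\ind A\le 2$.

For a projective $k$-scheme $X$, let $X_{(i)}$ be the set of its points of dimension $i$, and set
$$
A_0(X,K_1)=\operatorname{coker}\Bigl(\bigoplus_{x\in X_{(1)}}K_2(k(x))\xrightarrow{\ \partial\ }
\bigoplus_{x\in X_{(0)}}k(x)^\times\Bigr).
$$
Field norms induce a map $N_X\colon A_0(X,K_1)\to k^\times$. We denote its kernel by
$\bar A_0(X,K_1)$ and its image by $N(X)$. Assume that $\operatorname{char}k\neq2$. The
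\emph{involution variety} of $(A,\sigma)$ is the variety of right ideals $J\subset A$ of reduced
dimension $1$ with $\sigma(J)J=0$. The group $\Spin(A,\sigma)$ is the kernel of the spinor norm
$\Sn\colon\Gamma(A,\sigma)\to\Gm$ on the Clifford group~\cite[\S\S 13, 23]{KMRT}.

\begin{thm}\label{thm:CM}\cite{CM01}
Let $X$ be the involution variety of $(A,\sigma)$, where $\deg A\ge4$. If $\ind A\le2$, then there
is an isomorphism
$$
A_0(X,K_1)\cong\Gamma(A,\sigma)(k)/R\Spin(A,\sigma)(k)
$$
under which $N_X$ corresponds to $\Sn$. In particular, $\Spin(A,\sigma)(k)/R\cong\bar A_0(X,K_1)$.
\end{thm}

The restriction on the index cannot be dropped from this statement. All squares are spinor norms,
while $N(X)$ consists of reduced norms, and if $\ind A\ge4$, then $t^2$ is not a reduced norm of $A$
over $k((t))$.

We solve the problem in arbitrary index by using a second variety. Let $Y$ be a projective
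$k$-variety such that, for every field extension $L/k$,
\begin{equation}\label{eq:Y}
Y(L)\neq\emptyset\iff\ind A_L\le2.
\end{equation}
For example, $Y$ can be the variety $\SB_2(A)$ of right ideals of reduced dimension $2$.
If $Y(L)\ne\emptyset$, then $\CH_0(X_L)$ contains a unique class $\eta_L$ of degree $2$. These classes
define a homomorphism $\eta_*\colon A_0(Y,K_1)\to A_0(X,K_1)$, see \S~\ref{ssec:spin}.

\begin{thm}\label{thm:main}
Let $k$ be an infinite field of characteristic not $2$, and let $A$ be a central simple $k$-algebra
of even degree $\ge4$ with an orthogonal involution $\sigma$. Let $X$ be the involution variety, and
let $Y$ satisfy~\eqref{eq:Y}. Then there is an exact sequence
$$
A_0(Y,K_1)\xrightarrow{(\eta_*,\,1/N_Y)}A_0(X,K_1)\oplus k^\times\longrightarrow
\frac{\Gamma(A,\sigma)(k)}{R\Spin(A,\sigma)(k)}\longrightarrow1,
$$
and the image of $(\alpha,c)$ has spinor norm $N_X(\alpha)c^2$. Consequently, $\Spin(A,\sigma)(k)/R$
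is isomorphic to the homology group of the complex
\begin{equation}\label{eq:complex}
A_0(Y,K_1)\xrightarrow{(\eta_*,\,1/N_Y)}A_0(X,K_1)\oplus k^\times
\xrightarrow{(\alpha,c)\mapsto N_X(\alpha)c^2}k^\times.
\end{equation}
\end{thm}

Theorem~\ref{thm:main} is deduced in \S~\ref{ssec:spin} from a statement on reductive groups that
holds in any characteristic. Reductive groups are assumed to be connected. Let $G$ be a reductive
$k$-group, and let $\rho\colon G\to\Gm$ be a non-trivial character whose scheme-theoretic kernel $H$
is reductive. For a field extension $L/k$ set
$$
\Lambda(L)=\{\langle\rho,\mu\rangle\mid\mu\text{ is a cocharacter of }G_L\}\subseteq\ZZ .
$$
Let $\mathcal X=\coprod X_i$ be a disjoint union of projective $k$-schemes, each endowed with a
weight $d_i\in\ZZ$. We denote by $N$ the weighted degree $\sum d_i\deg_{X_i}$ on
$\CH_0(\mathcal X_L)$, and also the weighted norm $\prod N_{X_i}^{d_i}$ on $A_0(\mathcal X,K_1)$.
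We say that $\mathcal X$ is \emph{adapted} to $\rho$ if $N(\CH_0(\mathcal X_L))=\Lambda(L)$ for all
$L/k$. Adapted schemes always exist, see Example~\ref{exa:adapted}. Let
$I\subseteq A_0(\mathcal X,K_1)$ be the subgroup generated by the corestrictions
$\cores_{E/k}(\{a\}\cdot z)$, where $E/k$ is finite, $a\in E^\times$, and $z\in\CH_0(\mathcal X_E)$
satisfies $N(z)=0$.

\begin{thm}\label{thm:general}
Let $k$ be an infinite field, let $G,\rho,H$ be as above, and let $\mathcal X$ be adapted to $\rho$.
There is a homomorphism
$$
\Theta\colon A_0(\mathcal X,K_1)/I\to G(k)/RH(k)
$$
with image $RG(k)/RH(k)$ such that $\rho\circ\Theta=N$. It commutes with field extensions.
If $G$ is retract rational, then $\Theta$ is an isomorphism.
\end{thm}

The main idea is to attach elements of $G(k)/RH(k)$ to rational functions on the line, before any
variety is chosen. These elements depend only on the divisor of the function, and this produces the
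relations $I$. In particular, we do not need $N$ to be injective on $\CH_0(\mathcal X_L)$.

We use several ideas from earlier work. Lifting functions to $G$ by the
Raghunathan--Ramanathan theorem is the method behind the norm principles of P.~Gille~\cite{Gi97}
and A.~Merkurjev~\cite{Me}. The use of the rationality of $G$ to lift $\rho$ to a cycle module comes
from~\cite{CM01}. The principle that homotopy invariance implies Weil reciprocity is known for
sheaves with transfers, see~\cite{KY}. Since transfers are not available to us in advance, we prove
reciprocity directly, using the specialization theorem of P.~Gille and A.~Stavrova~\cite{GS}.

Applications are given in \S~\ref{sec:appl}. For instance, if $\ind A=4$, we obtain an exact sequence
$$
\SK_1(A)\to\bar A_0(X,K_1)\to\Spin(A,\sigma)(k)/R\to1 .
$$

\section{Preliminaries}\label{sec:prel}

\subsection{Characters and valuations}

Until the end of \S~\ref{ssec:general}, we fix $k,G,\rho,H$ as in Theorem~\ref{thm:general}. All
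fields contain $k$, and all valuations are trivial on $k$. The morphism $\rho$ is a right $H$-torsor,
so it is smooth. For any field $L$, the subgroup $RH(L)$ is normal in $G(L)$. We set
$$
P(L)=G(L)/RH(L).
$$
The kernel of $\rho\colon P(L)\to L^\times$ is $H(L)/R$. If $S$ is a maximal split torus of $G_L$,
then every cocharacter of $G_L$ is conjugate to a cocharacter of $S$. Hence
$\Lambda(L)=\langle\rho,X_*(S)\rangle$ is a subgroup of $\ZZ$.

\begin{lem}\label{lem:val}
Let $K$ be a field that is complete with respect to a discrete valuation $v$, with valuation ring
$B$ and residue field $L$. Then
$$
v\bigl(\rho(G(K))\bigr)=\Lambda(L),\qquad\rho(G(K))\cap B^\times=\rho(G(B)),\qquad
\Lambda(K)\subseteq\Lambda(L).
$$
\end{lem}
\begin{proof}
Lift a maximal split torus of $G_L$ to a split torus $S$ of $G_B$. Its centralizer $C$ is a Levi
subgroup of a parabolic subgroup $Q=C\ltimes U$ of $G_B$. The scheme $G_B/Q$ is projective, and
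$G(B)$ acts transitively on its $B$-points~\cite[Exp.~XXVI, \S5]{SGA3}. Hence $G(K)=G(B)Q(K)$.
The reductive $B$-group $C/S$ has an anisotropic closed fibre, so $(C/S)(K)=(C/S)(B)$ by
Bruhat--Tits theory~\cite{BT}; see also~\cite{Guo}. Since $H^1(B,S)=1$, we get $C(K)=C(B)S(K)$.

Let $\pi$ be a uniformizer. We have shown that every $g\in G(K)$ can be written as
$g_0\,\mu(\pi)\,u$ with $g_0\in G(B)$, $\mu\in X_*(S)$ and $u\in U(K)$. Then
$\rho(g)=\rho(g_0)\pi^{\langle\rho,\mu\rangle}$, which gives the two equalities. For the inclusion,
evaluate a cocharacter of $G_K$ at $\pi$ and use the first equality.
\end{proof}

\subsection{Specialization}

We need the main theorem of~\cite{GS} in the following form.

\begin{thm*}\cite{GS}
Let $B$ be a henselian regular local ring containing a field, with residue field $L$ and fraction
field $K$, and let $H$ be a reductive group scheme over $B$. The map $H(B)\to H(K)/R$ is surjective,
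and its kernel consists of the elements whose reduction lies in $RH(L)$.
\end{thm*}

\begin{lem}\label{lem:spec}
Let $B$ be $L[[t]]$ or $L[[t,u]]$, and let $K$ be its fraction field. Every $\gamma\in P(K)$ with
$\rho(\gamma)\in B^\times$ is represented by an element of $G(B)$. The class in $P(L)$ of the
reduction of this element depends only on $\gamma$.
\end{lem}
\begin{proof}
Set $f=\rho(\gamma)$. We claim that $f=\rho(g_0)$ for some $g_0\in G(B)$. For $B=L[[t]]$ this is
part of Lemma~\ref{lem:val}. For $B=L[[t,u]]$, apply that lemma first to $L((u))((t))$ and then to
$L((u))$. It shows that $f(0,0)\in\rho(G(L))$, and the claim follows from Hensel's lemma.

Now $g_0^{-1}\gamma$ lies in $H(K)/R$, so it is represented in $H(B)$ by the above theorem. Two
representatives of $\gamma$ in $G(B)$ differ by an element of $H(B)\cap RH(K)$. By the same theorem,
the reduction of such an element lies in $RH(L)$.
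\end{proof}

Let $c\in\PP^1(L)$, and let $\gamma\in P(L(t))$ be such that $\rho(\gamma)$ is a unit at $c$.
Applying Lemma~\ref{lem:spec} to the completed local ring at $c$, we obtain an element
$s_{t=c}(\gamma)\in P(L)$. The map $s_{t=c}$ is multiplicative and commutes with extensions of $L$.
If $\gamma$ is represented by a rational map defined at $c$, then $s_{t=c}(\gamma)$ is the class of
its value.

\begin{lem}\label{lem:comm}
(i) Every class in $H(L(t))/R$ is represented by an element of $H(L)$.

(ii) Let $\gamma\in P(L(t,u))$, and assume that $\rho(\gamma)$ is a unit in the local ring of
$\PP^1_L\times\PP^1_L$ at a rational point $(b,c)$. Then
$s_{u=c}\,s_{t=b}(\gamma)=s_{t=b}\,s_{u=c}(\gamma)$.
\end{lem}
\begin{proof}
(i) Any $h\in H(L(t))$ is defined at some $c\in L$, since $L$ is infinite. The rational map
$s\mapsto h(c+s(t-c))$ joins $h(c)$ to $h$ over $L(t)$.

(ii) We can assume that $b=c=0$. Over the fraction field of $L[[t,u]]$, the class $\gamma$ is
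represented by some $g\in G(L[[t,u]])$. This fraction field is contained in $L((u))((t))$, so the
image of $s_{t=0}(\gamma)$ in $P\bigl(L((u))\bigr)$ is the class of $g(0,u)$. Hence the left-hand side
is the class of $g(0,0)$. By symmetry, so is the right-hand side.
\end{proof}

\subsection{Cycle modules}

We use the theory of M.~Rost~\cite{Ro}. A cycle module $M$ over $k$ assigns a graded module $M_*(L)$
over the Milnor ring $K_*(L)$ to every finitely generated field $L/k$. It comes with restriction maps,
corestriction maps $\cores_{E/L}$, and residue maps $\partial_v$ of degree $-1$. If $a$ is a unit at $v$,
then $\partial_v(\{a\}\cdot m)=-\{\bar a\}\cdot\partial_v(m)$. For a smooth integral variety $V$,
the group $A^0(V,M_1)\subseteq M_1(k(V))$ consists of the elements whose residues at all prime
divisors of $V$ vanish. We need the following facts.

\begin{itemize}
\item[(C1)] For a projective $k$-scheme $X$, the groups $A_0(X_L,K_n)$ form a cycle module. They vanish
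for $n<0$ and equal $\CH_0(X_L)$ for $n=0$. The norm maps define a morphism from this cycle module to
$K_*$~\cite[\S7]{Ro}.

\item[(C2)] If $Z$ is a regular projective integral curve over $k$ and $m\in M_*(k(Z))$, then
$\sum_{z\in Z_{(0)}}\cores_{k(z)/k}\partial_z(m)=0$~\cite[Prop.~2.2]{Ro}.

\item[(C3)] One has $A^1(\Aff^r_k,M)=0$~\cite[Prop.~8.6]{Ro}. Thus, if $M_{-1}=0$, the map
$M_1(k(\Aff^r))\to\bigoplus_DM_0(k(D))$ is surjective, where $D$ runs over the prime divisors of
$\Aff^r_k$.

\item[(C4)] The groups $A^0(V,M_1)$ are contravariant for morphisms of smooth varieties, compatibly
with morphisms of cycle modules. The pull-back of $m$ to a rational point $c$ of a smooth curve is
$\partial_c(\{\pi\}\cdot m)$, where $\pi$ is a uniformizer at $c$~\cite[\S12]{Ro}.
\end{itemize}

\section{Symbols with values in $G(L)/RH(L)$}\label{sec:symb}

No rationality assumption is made in this section. For a non-zero rational function $f$ on a regular
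projective curve, we denote by $|f|$ the support of its divisor.

\subsection{Lifting rational functions}

\begin{lem}\label{lem:lift}
Let $W\subset\PP^1_L$ be the complement of a rational point, and let $b\in W(L)$. Let
$f\in L(t)^\times$ satisfy $f(b)=1$ and $v_x(f)\in\Lambda(L(x))$ for all closed points $x\in W$.
Then there is a morphism $\gamma\colon W\setminus|f|\to G_L$ such that $\rho\circ\gamma=f$ and
$\gamma(b)=1$.
\end{lem}
\begin{proof}
Consider the $H$-torsor $\rho^{-1}(f)$ over $W\setminus|f|$. For $x\in W\cap|f|$, let $K_x$ be the
completion of $L(t)$ at $x$. By Lemma~\ref{lem:val} there is $g_x\in G(K_x)$ such that $f/\rho(g_x)$ is
a unit. Left multiplication by $g_x^{-1}$ identifies our torsor over $K_x$ with
$\rho^{-1}(f/\rho(g_x))$, which is defined over the valuation ring of $K_x$. By gluing~\cite{BL},
$\rho^{-1}(f)$ extends to an $H$-torsor $\mathcal E$ over $W\cong\Aff^1_L$.

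Over a separable closure $L^s$, the restriction of $\rho$ to a maximal torus $T$ has a section,
because $T\cap H$ is a torus. Hence $\mathcal E_{L^s}$ is generically trivial. By the valuative
criterion it has a reduction to a Borel subgroup of the split group $H_{L^s}$, and so it is trivial.
The theorem of Raghunathan and Ramanathan~\cite{RR} says that a torsor over $\Aff^1_L$ under a
reductive $L$-group is constant whenever it is trivial over $\Aff^1_{L^s}$. The fibre of $\mathcal E$
at $b$ is $\rho^{-1}(1)=H$, so $\mathcal E$ is trivial. A section gives the required morphism, after
right multiplication by an element of $H(L)$.
\end{proof}

\begin{cor}\label{cor:transfer}
For any finite extension $E/L$ one has $[E:L]\Lambda(E)\subseteq\Lambda(L)$.
\end{cor}
\begin{proof}
We can assume that $E=L[t]/(p)$. Let $n\in\Lambda(E)$, and choose $b\in L$ with $p(b)\neq0$. By
Lemma~\ref{lem:lift} with $W=\Aff^1_L$, the function $(p/p(b))^n$ lies in $\rho(G(L(t)))$. Its valuation
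at $\infty$ is $-n[E:L]$, and it belongs to $\Lambda(L)$ by Lemma~\ref{lem:val}.
\end{proof}

\begin{exa}\label{exa:adapted}
For a conjugacy class $\kappa$ of cocharacters of $G_{k^s}$, let $X_\kappa$ be the variety of parabolic
subgroups of the corresponding type over the field of definition of $\kappa$. We regard it as a
$k$-scheme of weight $\langle\rho,\kappa\rangle$. A parabolic subgroup of this type, together with a
Levi subgroup, arises from exactly one cocharacter in $\kappa$. Hence $X_\kappa(L)\neq\emptyset$ if and
only if $G_L$ has a cocharacter in a Galois conjugate of $\kappa$. By Corollary~\ref{cor:transfer},
the scheme $\coprod X_\kappa$ is adapted to $\rho$.
\end{exa}

\begin{defn}\label{def:theta}
Let $\DD(L)$ be the group of all $f\in L(t)^\times$ such that $f(\infty)=1$, $f(0)\in L^\times$, and
$v_x(f)\in\Lambda(L(x))$ for all closed points $x\in\PP^1_L$. For $f\in\DD(L)$, Lemma~\ref{lem:lift}
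with $W=\PP^1_L\setminus\{1\}$ gives $\gamma_f\in G(L(t))$, defined at $0$ and $\infty$, such that
$\rho(\gamma_f)=f$ and $\gamma_f(\infty)=1$. We denote by $\theta(f)$ the class of $\gamma_f(0)$ in $P(L)$.
\end{defn}

Two choices of $\gamma_f$ differ by a rational map to $H$ that is defined at $0$ and equals $1$ at
$\infty$. Therefore, $\theta\colon\DD(L)\to P(L)$ is a well-defined homomorphism. It commutes with field
extensions, and $\rho(\theta(f))=f(0)$. Conversely, if $\gamma\in G(L(t))$ is defined at $0$ and equals
$1$ at $\infty$, then $\rho(\gamma)\in\DD(L)$ by Lemma~\ref{lem:val}. Thus
\begin{equation}\label{eq:image}
\theta(\DD(L))=RG(L)/RH(L).
\end{equation}
In particular, this group is abelian.

\subsection{Homotopies}

\begin{lem}\label{lem:homotopy}
Let $F(t,u)\in\DD(L(u))$. Assume that $F(0,u)=1$, and that $F$ is a unit at the four points
$(t,u)\in\{0,\infty\}\times\{0,1\}$. Then $F(t,0)$ and $F(t,1)$ belong to $\DD(L)$ and have the same
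image under $\theta$.
\end{lem}
\begin{proof}
Since $F(0,u)=1$, the class $\theta(F)$ lies in $H(L(u))/R$. By Lemma~\ref{lem:comm}~(i) it is the image
of some $h\in H(L)/R$. Let $c\in\{0,1\}$ and $f=F(t,c)$. The function $F$ is a unit at the generic point
of the line $u=c$, so the class
$$
\delta=s_{u=c}(\gamma_F)\in P(L(t))
$$
is defined, and $\rho(\delta)=f$. We have $f(0)=f(\infty)=1$, so $f\in\DD(L)$ by Lemma~\ref{lem:val}.
Lemma~\ref{lem:comm}~(ii), applied at $(\infty,c)$ and at $(0,c)$, gives
$$
s_{t=\infty}(\delta)=1,\qquad s_{t=0}(\delta)=h.
$$
The class $\gamma_f^{-1}\delta$ lies in $H(L(t))/R$, so it comes from $H(L)$. Its specialization at
$\infty$ is trivial, so the class itself is trivial. Hence $\theta(f)=s_{t=0}(\delta)=h$ for both values of $c$.
\end{proof}

Let $E/L$ be a finite extension, and let $n\in\Lambda(E)$. If $\varphi\in E(t)$ satisfies
$\varphi(\infty)=1$ and $\varphi(0)\in E^\times$, then $N_{E/L}(\varphi)^n\in\DD(L)$. Indeed, its valuation
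at a closed point $x$ is $\sum_{y\mid x}[E(y):L(x)]\,n\,v_y(\varphi)$, which lies in $\Lambda(L(x))$ by
Corollary~\ref{cor:transfer}. For $a\in E^\times$ we can thus set
$$
[a]_{E/L}=N_{E/L}\Bigl(\frac{t-a}{t-1}\Bigr),\qquad
\langle a,n\rangle_{E/L}=\theta\bigl([a]_{E/L}^{\,n}\bigr)\in P(L).
$$
This symbol is additive in $n$, and $\rho\langle a,n\rangle_{E/L}=N_{E/L}(a)^n$.

\begin{lem}\label{lem:symbols}
Let $E'/E/L$ be finite extensions.

(i) $\langle ab,n\rangle_{E/L}=\langle a,n\rangle_{E/L}\langle b,n\rangle_{E/L}$ for $a,b\in E^\times$ and
$n\in\Lambda(E)$.

(ii) $\langle b,n\rangle_{E'/L}=\langle N_{E'/E}(b),n\rangle_{E/L}$ for $b\in E'^\times$ and $n\in\Lambda(E)$.

(iii) $\langle a,n\rangle_{E'/L}=\langle a,[E':E]n\rangle_{E/L}$ for $a\in E^\times$ and $n\in\Lambda(E')$.
\end{lem}
\begin{proof}
Let $p,q\in E[t]$ be monic polynomials of the same degree with $p(0)=q(0)\neq0$, and let $n\in\Lambda(E)$.
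The function
$$
F=N_{E/L}\Bigl(\frac{(1-u)p+uq}{q}\Bigr)^n
$$
satisfies the assumptions of Lemma~\ref{lem:homotopy}. Hence $\theta\bigl(N_{E/L}(p/q)^n\bigr)=1$.
To obtain (i), take $p=(t-a)(t-b)$ and $q=(t-ab)(t-1)$. To obtain (ii), take $p=N_{E'/E}(t-b)$ and
$q=(t-N_{E'/E}(b))(t-1)^{[E':E]-1}$. In (iii), both sides are the image of the same function.
\end{proof}

\subsection{Reciprocity}

Let $Z$ be a regular projective integral curve over $L$. By Lemma~\ref{lem:val} we have
$\Lambda(L(Z))\subseteq\Lambda(L(z))$ for every closed point $z\in Z$.

\begin{thm}\label{thm:rec}
For any $n\in\Lambda(L(Z))$ and any $\alpha\in K_2(L(Z))$ one has
$$
\prod_{z\in Z_{(0)}}\langle\partial_z(\alpha),n\rangle_{L(z)/L}=1 .
$$
\end{thm}

We first reduce to symbols in general position.

\begin{lem}\label{lem:K2}
The group $K_2(L(Z))$ is generated by the symbols $\{\varphi,\psi\}$ with $|\varphi|\cap|\psi|=\emptyset$.
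\end{lem}
\begin{proof}
Let $Q$ be the quotient of $K_2(L(Z))$ by these symbols. Fix a closed point $z$, and call $(\varphi,\psi)$
a $z$-pair if $|\varphi|\cap|\psi|\subseteq\{z\}$. By weak approximation there are $z$-pairs with any
prescribed valuations $(i,j)$ at $z$.

Let $(\varphi,\psi)$ and $(\varphi',\psi')$ be two $z$-pairs with the same $(i,j)$. Choose $\varphi''$ with
$v_z(\varphi'')=i$ that is a unit at all other points of $|\psi|\cup|\psi'|$. Then in $Q$ we have
$$
\{\varphi,\psi\}=\{\varphi'',\psi\}=\{\varphi'',\psi'\}=\{\varphi',\psi'\}.
$$
So the class of a $z$-pair is a function $\omega(i,j)$ of its valuations, and $\omega$ is biadditive.
By the Riemann--Roch theorem, for every large $m$ there is a function $\varphi$ with divisor of poles $mz$.
Then $(\varphi,1-\varphi)$ is a $z$-pair, and the Steinberg relation gives $m^2\omega(1,1)=0$. Taking two
consecutive values of $m$, we see that $\omega=0$.

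Now let $\varphi,\psi$ be arbitrary, and let $z\in|\varphi|\cap|\psi|$. Choose a $z$-pair $(\varphi_1,\psi)$
with $v_z(\varphi_1)=v_z(\varphi)$. Then $\{\varphi,\psi\}=\{\varphi/\varphi_1,\psi\}$ in $Q$, and the
supports of the new entries have fewer common points. By induction, $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
By Lemmas~\ref{lem:symbols}~(i) and~\ref{lem:K2}, we can assume that $\alpha=\{\varphi,\psi\}$ with
$|\varphi|\cap|\psi|=\emptyset$. Set $\varphi_u=1-u+u\varphi$. On the curve $Z_{L(u)}$, the supports of
$\varphi_u$ and $\psi$ are also disjoint. Set
$$
F_1=\prod_{y\in|\varphi_u|}[\psi(y)]_{L(u)(y)/L(u)}^{\,v_y(\varphi_u)},\qquad
F_2=\prod_{z\in|\psi|}[\varphi_u(z)]_{L(z)(u)/L(u)}^{\,v_z(\psi)},
$$
and $F=(F_1/F_2)^n$. By Lemma~\ref{lem:val}, $n$ belongs to $\Lambda$ of the residue field of every closed
point of $Z_{L(u)}$. Hence $F\in\DD(L(u))$. The classical Weil reciprocity law gives $F(0,u)=1$.

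For $z\in|\psi|$, the polynomial $\varphi_u(z)$ takes the non-zero values $1$ and $\varphi(z)$ at $u=0$ and
$u=1$. Therefore, $F_2$ is a unit at the four points of Lemma~\ref{lem:homotopy}.

If $\varphi$ is algebraic over $L$, then $F_1=1$. Otherwise, let $\chi(t,w)\in L(w)[t]$ be the characteristic
polynomial of $\psi$ with respect to the finite flat map $w=\varphi\colon Z\to\PP^1_L$. The function $\psi$ is
a unit on the fibres over $0$ and $\infty$. So at these two points the coefficients of $\chi$ are regular,
and its constant term is a unit. We have
$$
F_1=\chi(t,1-u^{-1})/\chi(t,\infty).
$$
The values $u=0$ and $u=1$ correspond to $w=\infty$ and $w=0$, so $F_1$ is also a unit at the four points.

In both cases $F(t,0)=1$ and
$$
F(t,1)=\prod_{z\in|\varphi|}[\psi(z)]_{L(z)/L}^{\,n v_z(\varphi)}\cdot
\prod_{z\in|\psi|}[\varphi(z)]_{L(z)/L}^{-n v_z(\psi)} .
$$
By Lemma~\ref{lem:homotopy} we have $\theta(F(t,1))=1$. By Lemma~\ref{lem:symbols}~(i), this is the
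required identity.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem~\ref{thm:general}}\label{ssec:general}

Set $\widetilde M_n(L)=\bigoplus_iA_0\bigl((X_i)_L,K_n\bigr)$. By (C1) this is a cycle module, and the
weighted norm is a morphism $N\colon\widetilde M\to K_*$. Let $I_n(L)\subseteq\widetilde M_n(L)$ be the
subgroup generated by the elements $\cores_{E/L}(\alpha\cdot z)$, where $E/L$ is finite, $\alpha\in K_n(E)$,
and $z\in\widetilde M_0(E)$ satisfies $N(z)=0$. Thus $I_1(k)=I$, and $I_0(L)$ is the kernel of $N$ in degree $0$.

\begin{lem}\label{lem:M}
The groups $M_n(L)=\widetilde M_n(L)/I_n(L)$ form a cycle module, and $N$ induces a morphism $M\to K_*$.
One has $M_{-1}=0$, and $N$ identifies $M_0(L)$ with $\Lambda(L)$.
\end{lem}
\begin{proof}
The last two claims follow from (C1) and the definition of an adapted scheme. Clearly, $N$ vanishes on $I_*$.
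It remains to show that $I_*$ is stable under the structure maps, since the axioms then pass to the quotient.
For corestrictions this is obvious. For products and restrictions it follows from the projection and base
change formulas.

The residue of $\cores_{E/L}(\alpha\cdot z)$ at a valuation of $L$ is the sum of the corestrictions of
$\partial_w(\alpha\cdot z)$ over its extensions $w$ to $E$. Let $\pi$ be a uniformizer of $w$. We can assume
that $\alpha$ is a symbol in units, or such a symbol times $\{\pi\}$. Then $\partial_w(\alpha\cdot z)$ is a
$K_*$-multiple of $\partial_w(z)$ or of $\partial_w(\{\pi\}\cdot z)$. The first element is zero, since it has
degree $-1$. The second one has degree $0$ and is killed by $N$, so it lies in $I_0$.
\end{proof}

\begin{lem}\label{lem:beta}
Assume that $G$ is retract rational. Then $G(k)=RG(k)$, and there is $\beta\in A^0(G,M_1)$ such that
$N(\beta)=c\rho$ for some $c\in k^\times$.
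\end{lem}
\begin{proof}
By assumption, there are non-empty open subsets $U\subseteq G$ and $V\subseteq\Aff^r_k$, and morphisms
$j\colon U\to V$ and $p\colon V\to U$ with $p\circ j=\mathrm{id}$. The set $U(k)=p(V(k))$ is Zariski dense in
$G$, and any two of its points are joined by the image of a line. Every $g\in G(k)$ can be written as
$u_1u_2^{-1}$ with $u_1,u_2\in U(k)$, so it is $R$-trivial.

Consider $p$ as a point of $G(k(\Aff^r))$. By Lemma~\ref{lem:val}, we have
$v_D(\rho\circ p)\in\Lambda(k(D))=M_0(k(D))$ for every prime divisor $D$ of $\Aff^r_k$. By (C3) there is
$\beta_0\in M_1(k(\Aff^r))$ with these residues. It belongs to $A^0(V,M_1)$. The function $N(\beta_0)$ has the
same divisor on $\Aff^r_k$ as $\rho\circ p$, so it equals $c\cdot(\rho\circ p)$ for some $c\in k^\times$.

Set $\beta=j^*(\beta_0)\in A^0(U,M_1)$. Then $N(\beta)=c\rho$. For every prime divisor $D$ of $G$ we have
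$N(\partial_D\beta)=v_D(\rho)=0$. Since $N$ is injective on $M_0$, we conclude that $\beta\in A^0(G,M_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $x$ is any point of $X_i$, then $d_i\in\Lambda(k(x))$, because $\mathcal X$ is adapted. For a closed point
$x\in X_i$ and $a\in k(x)^\times$, set
$$
\Theta(x,a)=\langle a,d_i\rangle_{k(x)/k}.
$$
Apply Theorem~\ref{thm:rec} with $n=d_i$ to the normalizations of integral curves in $X_i$. Together with
Lemma~\ref{lem:symbols}~(i) and~(ii), it shows that $\Theta$ is a homomorphism on $A_0(\mathcal X,K_1)$.
We have $\rho\circ\Theta=N$. The map $\Theta$ commutes with field extensions, since $\theta$ and characteristic
polynomials do.

For a finite extension $E/k$, $a\in E^\times$ and $z\in\CH_0(\mathcal X_E)$ we have
\begin{equation}\label{eq:Theta}
\Theta\bigl(\cores_{E/k}(\{a\}\cdot z)\bigr)=\langle a,N(z)\rangle_{E/k}.
\end{equation}
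Indeed, we can assume that $z$ is a closed point of $(X_i)_E$. Then both sides are equal to
$\langle a,d_i\rangle_{E(z)/k}$, by Lemma~\ref{lem:symbols}~(ii) and~(iii) respectively. It follows that $\Theta$
kills $I$, so it is defined on $M_1(k)=A_0(\mathcal X,K_1)/I$.

For a closed point $x\in\Gm=\Spec k[t^{\pm1}]$, let $a_x\in k(x)^\times$ be the image of $t$. Identifying
$M_0$ with $\Lambda$, we define a homomorphism
$$
\varepsilon\colon\DD(k)\to M_1(k),\qquad
\varepsilon(f)=\sum_{x\in(\Gm)_{(0)}}\cores_{k(x)/k}\bigl(\{a_x\}\cdot v_x(f)\bigr).
$$
By the projection formula, $\varepsilon([a]_{E/k}^{\,n})=\cores_{E/k}(\{a\}\cdot n)$ for all $a\in E^\times$ and
$n\in M_0(E)$. Such elements generate $M_1(k)$, so $\varepsilon$ is surjective. Every $f\in\DD(k)$ is equal to
$\prod_x[a_x]_{k(x)/k}^{\,v_x(f)}$. Hence~\eqref{eq:Theta} gives
\begin{equation}\label{eq:factor}
\theta=\Theta\circ\varepsilon .
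\end{equation}
By~\eqref{eq:image}, the image of $\Theta$ is $RG(k)/RH(k)$.

Now assume that $G$ is retract rational. Then $\Theta$ is surjective by Lemma~\ref{lem:beta}. In view
of~\eqref{eq:factor}, it remains to show that $\theta(f)=1$ implies $\varepsilon(f)=0$.

If $\theta(f)=1$, then $\gamma_f(0)\in RH(k)$. Multiplying $\gamma_f$ by a suitable rational map to $H$, we can
assume that $\gamma_f(0)=\gamma_f(\infty)=1$. Let $\beta$ be as in Lemma~\ref{lem:beta}, and set
$m=\gamma_f^*(\beta)\in M_1(k(t))$. Since $N(m)=cf$ and $N$ is injective on $M_0$, we have
$\partial_x(m)=v_x(f)$ for all closed points $x$. By (C4), the residues of $\{t\}\cdot m$ at $0$ and at $\infty$
are $\beta(1)$ and $-\beta(1)$, where $\beta(1)$ is the pull-back of $\beta$ to the neutral element of $G$.
Its residue at $x\in\Gm$ is $-\{a_x\}\cdot v_x(f)$. Therefore, (C2) for the curve $\PP^1_k$ gives
$\varepsilon(f)=0$.
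\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:spin}

From now on, $k,A,\sigma,X,Y$ are as in Theorem~\ref{thm:main}. We take $G=\Gamma(A,\sigma)$, $\rho=\Sn$ and
$H=\Spin(A,\sigma)$. There is an exact sequence
$$
1\to\Gm\to\Gamma(A,\sigma)\to\mathrm O^+(A,\sigma)\to1,
$$
and $\Sn$ is the squaring map on $\Gm$~\cite[\S\S13, 23]{KMRT}. The group $\mathrm O^+(A,\sigma)$ is rational by
the Cayley transform, so $G$ is rational by Hilbert's Theorem~90. Recall that $\ind A_L$ is always a power of
$2$, and that $X(L)\neq\emptyset$ if and only if $A_L$ is split and $\sigma_L$ is isotropic.

\begin{lem}\label{lem:Lambda}
One has $\Lambda(L)=\ZZ$ if $X(L)\neq\emptyset$, and $\Lambda(L)=2\ZZ$ otherwise. The scheme
$\mathcal X=X\sqcup\Spec k$, with weights $1$ and $2$, is adapted to $\Sn$.
\end{lem}
\begin{proof}
The scalar cocharacter shows that $2\in\Lambda(L)$. If $X(L)\neq\emptyset$, then $G_L$ is the even Clifford
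group of an isotropic quadratic form. A hyperbolic pair $e,e'$ gives the cocharacter $t\mapsto tee'+e'e$,
which has spinor norm $t$. Hence $\Lambda(L)=\ZZ$ in this case.

Conversely, let $\mu$ be a cocharacter of $G_L$ such that $\langle\Sn,\mu\rangle$ is odd. Its image in
$\mathrm O^+(A,\sigma)_L$ has the form $t\mapsto\sum_{j\in\ZZ}t^jp_j$, where the $p_j\in A_L$ are orthogonal
idempotents and $\sigma(p_j)=p_{-j}$. Over $L^s$, the cocharacter lattice of a maximal torus of $G$ is generated
by the scalar cocharacter and by the cocharacters attached to the pairs of a hyperbolic basis. Therefore,
$$
\langle\Sn,\mu\rangle\equiv\sum_{j>0}j\rk(p_j)\pmod2,
$$
where $\rk$ is the reduced rank. So some $p_j$ with $j>0$ has odd rank, and $A_L$ is split. Since
$\sigma(p_j)p_j=0$, the involution $\sigma_L$ is isotropic. Thus $X(L)\neq\emptyset$.

Finally, $N(\CH_0(\mathcal X_L))=\deg\CH_0(X_L)+2\ZZ$. If $X_L$ has a closed point of odd degree, then $A_L$ is
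split, and $X(L)\neq\emptyset$ by Springer's theorem on quadratic forms. Hence $\mathcal X$ is adapted.
\end{proof}

To describe the subgroup $I$, we use the following theorem of D.~Krashen; see also~\cite{CM06}.

\begin{thm*}\cite{Kr}
Let $X$ be the involution variety of an algebra of degree $\ge4$ with an orthogonal involution over a field
of characteristic not $2$. Then the map $\deg\colon\CH_0(X)\to\ZZ$ is injective.
\end{thm*}

If $\ind A_L\le2$, then $A_L$ has a right ideal of reduced dimension $2$. The ideals of reduced dimension $1$
contained in it form a twisted line in the Severi--Brauer variety. This line either meets $X_L$ in a scheme of
length $2$, or is a conic contained in $X_L$. In both cases $X_L$ has a zero-cycle of degree $2$. Its class
$\eta_L$ is unique by the above theorem. For a closed point $y\in Y$ and $a\in k(y)^\times$, we set
$$
\eta_*(y,a)=\cores_{k(y)/k}\bigl(\{a\}\cdot\eta_{k(y)}\bigr)\in A_0(X,K_1).
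$$
Let $Z$ be the normalization of an integral curve in $Y$, and let $\pi$ be a uniformizer at $z\in Z$. The class
$\partial_z(\{\pi\}\cdot\eta_{k(Z)})$ has degree $2$, so it equals $\eta_{k(z)}$. Hence
$\partial_z(\alpha\cdot\eta_{k(Z)})=\partial_z(\alpha)\cdot\eta_{k(z)}$ for all $\alpha\in K_2(k(Z))$. By (C2) and
the projection formula, $\eta_*$ is well defined on $A_0(Y,K_1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $A_0(\mathcal X,K_1)=A_0(X,K_1)\oplus k^\times$ and $N(\alpha,c)=N_X(\alpha)c^2$. By
Theorem~\ref{thm:general} and Lemma~\ref{lem:Lambda}, it is enough to show that $I$ is the image of
$(\eta_*,1/N_Y)$.

Let $E/k$ be a finite extension. The group $I_0(E)$ consists of the pairs $(z,-m)\in\CH_0(X_E)\oplus\ZZ$ with
$\deg z=2m$. We claim that it is generated by the elements $\cores_{E'/E}(\eta_{E'},-1)$, where $E'/E$ is finite
and $\ind A_{E'}\le2$. By Krashen's theorem, $z$ is determined by $m$. So we only need to write $m$ as an integral
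combination of the degrees $[E':E]$.

If $\ind A_E\le2$, take $E'=E$. Otherwise, $\ind A_E=2^r$ with $r\ge2$. The residue fields of $X_E$ split $A$,
so $2^r$ divides $\deg z$, and $2^{r-1}$ divides $m$. Let $E_1/E$ be a separable splitting field of degree $2^r$.
Let $E_2$ be the fixed field of a Sylow $2$-subgroup in the Galois closure of $E_1/E$. The extension $E_1E_2/E_2$
has degree $2^r$ and lies in a Galois $2$-extension. Hence there is an intermediate field $E_3$ with
$[E_1E_2:E_3]=2$, and $\ind A_{E_3}\le2$. The greatest common divisor of $[E_1:E]$ and $[E_3:E]$ is $2^{r-1}$,
which proves the claim.

By the projection formula, $I$ is generated by the pairs
\begin{equation}\label{eq:gen}
\bigl(\cores_{E/k}(\{a\}\cdot\eta_E),\ N_{E/k}(a)^{-1}\bigr),
\end{equation}
where $E/k$ is finite, $\ind A_E\le2$, and $a\in E^\times$. By~\eqref{eq:Y}, such a field $E$ contains $k(y)$ for a
closed point $y\in Y$. The class $\eta_E$ is the restriction of $\eta_{k(y)}$, so the pair~\eqref{eq:gen} is the
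image of $(y,N_{E/k(y)}(a))$. Conversely, the image of any generator $(y,a)$ of $A_0(Y,K_1)$ has the
form~\eqref{eq:gen}.
\end{proof}

\section{Applications}\label{sec:appl}

We keep the assumptions of Theorem~\ref{thm:main} and write $H=\Spin(A,\sigma)$. The first corollary measures
the difference between $H(k)/R$ and the group that appears in Theorem~\ref{thm:CM}.

\begin{cor}\label{cor:seq}
There is an exact sequence
$$
\bar A_0(Y,K_1)\xrightarrow{\ \eta_*\ }\bar A_0(X,K_1)\to H(k)/R\to
\frac{\{c\in k^\times\mid c^2\in N(X)\}}{N(Y)}\to1 .
$$
\end{cor}
\begin{proof}
Identify $H(k)/R$ with the homology of~\eqref{eq:complex}. The second map is $\alpha\mapsto(\alpha,1)$, and the
third is $(\alpha,c)\mapsto c$. The third map is clearly surjective. If $c\in N(Y)$, we can add a boundary to
make $c=1$. Finally, $(\alpha,1)$ is a boundary if and only if $\alpha=\eta_*(\xi)$ for some $\xi$ with $N_Y(\xi)=1$.
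\end{proof}

\begin{cor}
If $\ind A=4$, then there is an exact sequence
$$
\SK_1(A)\to\bar A_0(X,K_1)\to H(k)/R\to1 .
$$
\end{cor}
\begin{proof}
The algebra $A$ is Brauer equivalent to a biquaternion algebra $D$. Let $q$ be an Albert form of $D$. The quadric
$Y$ of $q$ satisfies~\eqref{eq:Y}, the group $\Spin(q)$ is isomorphic to $\SL_1(D)$, and the spinor norms of $q$ are
the elements $c\in k^\times$ with $c^2\in\Nrd(D^\times)$; see~\cite[\S\S15, 16]{KMRT}. Theorem~\ref{thm:CM} applied
to $q$ gives
$$
N(Y)=\{c\in k^\times\mid c^2\in\Nrd(D^\times)\}.
$$
Together with Voskresenski\u\i's theorem, it also gives $\bar A_0(Y,K_1)\cong\SK_1(A)$, an isomorphism that is
originally due to Rost. Since $N(X)\subseteq\Nrd(D^\times)$, the last group in Corollary~\ref{cor:seq} is trivial.
\end{proof}

\begin{cor}
(i) The group $H(k)/R$ is killed by $2$. For every finite extension $E/k$ there is a norm homomorphism
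$H(E)/R\to H(k)/R$ whose composition with the natural map $H(k)/R\to H(E)/R$ is multiplication by $[E:k]$.

(ii) If $[E:k]$ is odd, then the map $H(k)/R\to H(E)/R$ is injective, and $H$ is retract rational over $k$ if and
only if $H_E$ is retract rational over $E$.
\end{cor}
\begin{proof}
(i) We have $H(E)/R=\ker\bigl(N\colon M_1(E)\to E^\times\bigr)$, compatibly with restriction, and the corestriction
of $M$ gives the norm homomorphism. If $x\in X$ is a closed point, then $\eta_{k(x)}$ is twice the class of the
canonical rational point of $X_{k(x)}$. By~\eqref{eq:gen}, it follows that $(2\alpha,1)\equiv(0,N_X(\alpha))$ modulo
$I$ for all $\alpha\in A_0(X,K_1)$. So twice the class of $(\alpha,c)$ is the class of $(0,N_X(\alpha)c^2)$, which is
trivial on the kernel of $N$.

(ii) Injectivity follows from (i). By a theorem of A.~Sawant~\cite[Theorem 1]{Sa}, a semisimple simply connected
group over an infinite field is retract rational if and only if its group of $R$-equivalence classes is trivial
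over every field extension. Assume that $H_E$ is retract rational, and let $L/k$ be a field extension. Some residue
field $L'$ of $L\otimes_kE$ has odd degree over $L$. Then $H(L)/R$ embeds into $H(L')/R=1$, so $H$ is retract
rational. The converse is clear.
\end{proof}

Finally, the group $H(k)/R$ depends only on the class of fields over which $X$ has a point.

\begin{cor}
Let $(A',\sigma')$ be another algebra of even degree $\ge4$ with an orthogonal involution, and let $X'$ be its
involution variety. If there are rational maps $X\dashrightarrow X'$ and $X'\dashrightarrow X$, then
$$
\Spin(A,\sigma)(L)/R\cong\Spin(A',\sigma')(L)/R
$$
for all field extensions $L/k$.
\end{cor}
\begin{proof}
By the Lang--Nishimura lemma, $X$ and $X'$ have points over the same fields. By Lemma~\ref{lem:Lambda}, the scheme
$X\sqcup\Spec k$ is therefore adapted to the spinor norms of both Clifford groups. Theorem~\ref{thm:general}, applied
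over $L$, identifies both groups with the kernel of the same weighted norm.
\end{proof}

\end{document}
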